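\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\HT}{\widetilde{\mathcal H}}
\newcommand{\LT}{\widetilde{\mathcal L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Hq}{{\mathfrak H}}
\newcommand{\Dom}{{\mathcal S}}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\re}{\operatorname{Re}}

\title{Quantization and Stiff Supertime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We turn the freezing of the two Grassmannian partners of time into a true limit. Once the superfield is given a stiffness along these directions, its evolution converges to the quantum one in operator norm, on flat and on curved K\"ahler phase spaces, with an error bound of optimal order that does not depend on $\hbar$.
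\end{abstract}

\section{INTRODUCTION}

Gravity is a theory of space and time, while the rules that produce quantum mechanics (QM) hardly mention either. Abrikosov and Gozzi \cite{AG} found a way to bring time into those rules. In the functional formulation of classical mechanics (CM), time has two Grassmannian partners $\theta,\bar\theta$, and inserting their delta function into the action changes the classical weight into Feynman's. The idea was later extended to other polarizations and to spin \cite{AGM}, and recast as a choice of volume element on the ``supertime'' $(t,\theta,\bar\theta)$ \cite{CGM}. In these works the freezing is a substitution in a formal integral. It leaves integrations over auxiliary fields that must be normalized away, and no family of evolutions is shown to approach the quantum one.

Here we ask whether the freezing can be made a \emph{limit}. We shall see that the obvious attempt fails: if the delta function is given a width, however small, only classical paths contribute. One more term repairs this, namely the gradient energy of the superfield along $\theta,\bar\theta$. The evolution $U_\ep(t)$ then depends on the width through a single time $\ep$, and we shall prove that
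\[
\bigl\|U_\ep(t)-e^{-itT/\hbar}\Pi\bigr\|\le e^{-t/2\ep}+3\sigma\ep+\bigl(e^{4\sigma^2\ep t}-1\bigr).
\]
In this formula $\Pi$ projects on the quantum Hilbert space, $T$ is the Berezin--Toeplitz Hamiltonian, and $\sigma$ is a stretching rate of the \emph{classical} flow. The ordinary Schr\"odinger propagator, which was the target of \cite{AG}, follows from the same estimate.

The closest rigorous work is the Wiener regularization of Daubechies and Klauder \cite{DK}, carried to K\"ahler manifolds in \cite{Ch99,Bo,Ya}. The idea of selecting a lowest Landau level by strong diffusion is theirs. Supertime adds two things to it. The ghosts of CM cancel the divergent Landau energy, which is there subtracted by hand (see \cite{GMM}; a version based on the Dirac operator is given in \cite{AK}). More importantly, the classical weight supplies a drift that makes the convergence uniform in $\hbar$. We shall show that without the drift such uniformity is false.

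\section{FUNCTIONAL APPROACH AND THE WEIGHT OF SUPERTIME}

Let $\M$ be a phase space with $2n$ Darboux coordinates $\varphi^a=(q,p)$ and symplectic form $\omega=d\vartheta$, where locally $\vartheta=p\,dq$. The Hamiltonian vector field is $X^a=\omega^{ab}\partial_bH$, so that $\iota_X\omega=-dH$. The path integral of CM \cite{GRT} has the Lagrangian
\begin{equation}
\LT=\lambda_a\dot\varphi^a+i\bar c_a\dot c^a-\HT,\qquad
\HT=\lambda_aX^a+i\bar c_a\,\partial_bX^a\,c^b .
\end{equation}
Its states are differential forms, with $c^a=d\varphi^a\wedge{}$ and $\bar c_a=\partial/\partial c^a$, and $i\HT$ acts as the Lie derivative along $X$. As in \cite{AG}, we collect the variables in the superfield
\begin{equation}
\Phi^a=\varphi^a+\theta c^a+\bar\theta\psi^a+i\bar\theta\theta\,\ell^a,\qquad
\psi^a=\omega^{ab}\bar c_b,\quad \ell^a=\omega^{ab}\lambda_b .
\end{equation}
For a function $F$ on supertime, let $F_0$ be its value at $\theta=\bar\theta=0$, and let $[F]=\int i\,d\theta\,d\bar\theta\,F$ be the coefficient of $i\theta\bar\theta$. If $L(\varphi)=\vartheta_a\dot\varphi^a-H$, then $[L(\Phi)]=\LT$ up to a total derivative, which we drop.

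The rule of \cite{AG} is to insert the delta function $i\theta\bar\theta/\hbar$ in this integral. We give it a width $w>0$:
\begin{equation}\label{E}
E=w\exp\frac{i\theta\bar\theta}{w\hbar}=w+\frac{i\theta\bar\theta}{\hbar},\qquad
[E\,L(\Phi)]=w\LT+\frac1\hbar L(\varphi).
\end{equation}
Every even weight with constant numerical coefficients is a combination of these two terms. Now the change of variables
\begin{equation}\label{scale}
\lambda\to\lambda/w,\qquad \bar c\to\bar c/w
\end{equation}
has unit Jacobian, leaves $\varphi$ and $c$ alone, and removes $w$ altogether. After it, the momentum conjugate to $\varphi^a$ is $\lambda_a+\vartheta_a/\hbar$, and hence
\begin{equation}\label{lam}
i\lambda_a=\partial_a-\frac i\hbar\vartheta_a,\qquad [\lambda_a,\lambda_b]=\frac i\hbar\,\omega_{ab}.
\end{equation}
This is the connection of the prequantum line bundle $\mathbb L$ \cite{Wo}, which we assume to exist. From now on all forms take values in $\mathbb L$. Their exterior derivative $D=ic^a\lambda_a$ satisfies $D^2=-(i/\hbar)\,\omega\wedge{}$, and they evolve by $e^{-tP}$, where
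\begin{equation}\label{P}
P=D\iota_X+\iota_XD+\frac i\hbar H,\qquad
[D,P]=\frac i\hbar(\iota_X\omega+dH)\wedge{}=0 .
\end{equation}
The operator $P$ is of first order. Thus $e^{-tP}$ carries a form along the classical trajectories and multiplies it by the phase $\exp(\frac i\hbar\int L\,dt)$ of each of them. This is prequantization, and it is the same for every $w$. \emph{Narrowing the weight alone never leaves the classical paths.}

\section{STIFFNESS ALONG THE GRASSMANNIAN PARTNERS OF TIME}

Ordinary dimensional reduction suggests what is missing. A field stops depending on a small extra dimension because its gradient costs energy, and (\ref{E}) contains no gradient along $\theta,\bar\theta$. To write one we need a metric $g=\omega(\cdot,J\cdot)$ on $\M$, which we take to be K\"ahler. Our action is
\begin{equation}\label{action}
S_{w,\kappa}=\int dt\int i\,d\theta\,d\bar\theta\;E\,\bigl(L(\Phi)+\kappa\K\bigr),\qquad
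\K=g_{ab}(\Phi)\,\partial_\theta\Phi^a\,\partial_{\bar\theta}\Phi^b ,
\end{equation}
with a stiffness $\kappa>0$. For $E=1$ the term $\K$ is familiar from supersymmetric diffusion and sigma models \cite{PS,Wi}. What matters here is that the \emph{same} weight $E$ multiplies both terms.

As polynomials in $(\lambda,\bar c)$, the quantities $[\K]$ and $\K_0$ are homogeneous of degrees two and one. After (\ref{scale}) the Lagrangian is therefore
\begin{equation}\label{comp}
\LT+\frac1\hbar L(\varphi)+\frac\hbar\ep\Bigl([\K]+\frac1\hbar\K_0\Bigr),\qquad
\ep\equiv\frac{w\hbar}{\kappa}.
\end{equation}
At any fixed stiffness, the freezing $w\to0$ means $\ep\to0$. We may even take $\kappa\propto\sqrt w$. Then $\ep$ still vanishes with $w$, while (\ref{action}) tends term by term to the frozen action $\frac1\hbar\int L\,dt$ of \cite{AG}.

The last term of (\ref{comp}) has no time derivatives, so it adds $-i(\hbar/\ep)([\K]+\K_0/\hbar)$ to the generator $P$. To identify it, let $s,\bar s$ be the odd derivations induced on the components by $\partial_\theta,\partial_{\bar\theta}$. Their nonzero values are
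\[
s\varphi=c,\qquad s\psi=i\ell,\qquad \bar s\varphi=\psi,\qquad \bar sc=-i\ell ,
\]
and $-i[\K]=s\Xi$, where
\begin{equation}\label{Xi}
\Xi=\bar s\K_0=-ig_{ab}\ell^a\psi^b+\partial_dg_{ab}\,\psi^dc^a\psi^b
=-g^{ab}\bar c_a\bigl(i\lambda_b-\Gamma^d_{be}c^e\bar c_d\bigr).
\end{equation}
For the last equality, write $\partial_dg_{ab}=g_{ae}\Gamma^e_{db}+g_{be}\Gamma^e_{da}$. The first piece is symmetric in $d,b$ and drops out. Then use $g_{ab}\omega^{ad}\omega^{be}=g^{de}$ and $\Gamma^e_{ad}\omega^{dh}=-\Gamma^h_{ad}\omega^{ed}$, the latter being $\nabla\omega=0$ in Darboux coordinates. The right-hand side of (\ref{Xi}) is the expression of the adjoint $D^*$.

The graded bracket with $D$ acts like $s$, except that by (\ref{lam}) it sends $\lambda_b$ to $-c^a\omega_{ab}/\hbar$. Since $\omega_{da}g^{ab}=-g_{da}\omega^{ab}$, the bracket of $D$ with $\Xi$ is
\[
s\Xi+\frac i\hbar\,\omega_{da}g^{ab}c^d\bar c_b=-i\Bigl([\K]+\frac1\hbar\K_0\Bigr).
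\]
We order the operators as in \cite{Wi}, by reading this bracket as an anticommutator. (In flat Cartesian coordinates there is no ordering ambiguity.) The result is
\begin{equation}\label{G}
U_\ep(t)=e^{-tG},\qquad G=P+\frac1\ep A,\qquad A=\hbar\Delta,\quad \Delta=DD^*+D^*D .
\end{equation}
We \emph{define} the path integral of (\ref{action}) as the kernel of $U_\ep(t)$. Everything below is a statement about this operator on square-integrable forms.

In flat space, on forms of bidegree $(j,l)$, one finds $A=\hbar\nabla^*\nabla+l-j$. The first term has the Landau levels $n,n+2,\dots$, and $l-j$ comes from the ghost term $\K_0$. On $(n,0)$-forms the ghosts cancel the zero-point energy exactly, although no constant has been adjusted.

\section{THE FREEZING LIMIT}

Let $\M$ be connected and complete, with bounded curvature, and let $r$ be the distance from a fixed point. Write $D=\partial+\db$, and let $\Delta',\Delta''$ be the Laplacians of $\partial,\db$. By completeness the three Laplacians are essentially self-adjoint on the smooth compactly supported forms $\Cc$ \cite{Che}. We use the Bochner--Kodaira--Nakano identity \cite[Ch.~VII]{De}: for a Hermitian holomorphic bundle with curvature $\Theta$ one has $\Delta''=\Delta'+[i\Theta,\Lambda]$, where $\Lambda$ is the adjoint of $\omega\wedge{}$. For $\mathbb L$ we have, in bidegree $(j,l)$,
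\begin{equation}\label{BKN}
\Delta=\Delta'+\Delta'',\qquad \Delta''=\Delta'+(j+l-n)/\hbar .
\end{equation}

Two constants will enter. The first measures curvature. Let $K$ be the canonical bundle, and choose $\rho\ge0$ so that $[i\Theta,\Lambda]\ge-\rho$ on $(n,l)$-forms with values in $K^{-1}\otimes\bigwedge^{n-l,0}$, for $1\le l\le n$. It depends only on the Riemann tensor, and $\rho=0$ will do for flat spaces and the round two-sphere.

The second measures the flow. The matrix $\nabla X$ lies in the symplectic Lie algebra. So its antisymmetric part commutes with $J$, while its symmetric part $S$ anticommutes with $J$ and has eigenvalues $\pm\sigma_1,\dots,\pm\sigma_n$ with $\sigma_i\ge0$. Put
\[
\sigma=\sup_{\M}\,(\sigma_1+\dots+\sigma_n).
\]
We assume that $H$ is real and smooth, and that
\begin{equation}\label{hyp}
2\hbar\rho\le1,\qquad \sigma<\infty,\qquad
|dH|\le Ce^{\delta r}\ \text{ for some } 0<\delta<\hbar^{-1/2}.
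\end{equation}
The conditions on $H$ are automatic if $\M$ is compact. On $\mathbb R^{2n}$, (\ref{hyp}) holds for every $\hbar$ whenever $H$ has a bounded Hessian.

The operator $D\iota_X+\iota_XD$ is $\nabla_X$ plus the derivation induced on forms by $\nabla X$, and $X$ has no divergence. Hence
\begin{equation}\label{split}
P=P_0+\hat S,
\end{equation}
where $P_0$ is skew-symmetric and preserves the bidegree, and $\hat S$ is the Hermitian derivation induced by $S$. In a suitable unitary frame $\hat S\,dz^i=\sigma_i\,d\bar z^i$. Thus $\|\hat S\|=\sigma$, and $\hat S$ maps an $(n,0)$-form $\alpha$ to an $(n-1,1)$-form with $|\hat S\alpha|^2=\sum_i\sigma_i^2\,|\alpha|^2$.

\medskip\noindent\emph{The evolution exists.}
For a smooth form $f$ and a real Lipschitz function $\chi$ of compact support, integration by parts gives
\begin{equation}\label{IMS}
\re\langle\chi^2f,\Delta f\rangle=\|D(\chi f)\|^2+\|D^*(\chi f)\|^2-\bigl\||d\chi|f\bigr\|^2 .
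\end{equation}
Let $\chi_R$ be $1$ for $r\le R$, $0$ for $r\ge2R$, and linear in $r$ in between. Along a geodesic with unit tangent $e$, the derivative of $g(X,e)$ is $g(Se,e)$. So $|Xr|\le C+\sigma r$, the flow of $X$ is complete, and $|X\chi_R|$ is bounded uniformly for $R\ge1$.

On $\Cc$ we have $\re\langle f,Gf\rangle\ge-\sigma\|f\|^2$. Suppose that $f\in L^2$ is orthogonal to $(G+z)\Cc$, with $z>\sigma$. Then $(A/\ep-P_0+\hat S+z)f=0$, and $f$ is smooth by ellipticity. Pairing with $\chi_R^2f$ and using (\ref{IMS}), we get
\[
(z-\sigma)\|\chi_Rf\|^2\le\int_{r\ge R}\Bigl(\frac\hbar\ep|d\chi_R|^2+|X\chi_R|\Bigr)|f|^2\longrightarrow0\qquad(R\to\infty).
\]
So $f=0$. By the Lumer--Phillips theorem \cite{Pa}, the closure of $G$ defines the semigroup (\ref{G}), and $\|U_\ep(t)\|\le e^{\sigma t}$. For $f\in\Cc$, moreover,
\[
U_\ep(t)f-e^{-tP}f=-\frac1\ep\int_0^tU_\ep(t-\tau)\,A\,e^{-\tau P}f\,d\tau .
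\]
Hence $U_\ep(t)$ tends strongly to the classical transport $e^{-tP}$ as $\ep\to\infty$.

\medskip\noindent\emph{The surviving states.}
Let $\Hq$ be the space of square-integrable holomorphic $(n,0)$-forms, and $\Pi$ the orthogonal projection on it. The operator $A$ preserves the bidegree $(j,l)$, and there are three cases.

If $j+l\ne n$, then (\ref{BKN}) and $\Delta',\Delta''\ge0$ give $A\ge|j+l-n|\ge1$.

If $j+l=n$ and $l\ge1$, regard the form as an $(n,l)$-form with values in $\mathbb L\otimes K^{-1}\otimes\bigwedge^{n-l,0}$. This gives $A=2\hbar\Delta''\ge2l-2\hbar\rho\ge1$.

If $f\in\Cc$ has bidegree $(n,0)$, then $\|\Delta''f\|^2=\langle\db f,\Delta''\db f\rangle\ge\hbar^{-1}\langle f,\Delta''f\rangle$ by (\ref{BKN}). So here $A=2\hbar\Delta''$ has kernel $\Hq$ and no spectrum in $(0,2)$.

Altogether,
\begin{equation}\label{gap}
\ker A=\Hq,\qquad A\ge1-\Pi,\qquad D\alpha=D^*\alpha=0\quad(\alpha\in\Hq).
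\end{equation}

\medskip\noindent\emph{A domain preserved by $\Pi$.}
This step is needed only when $\M$ is not compact. Let $f\in\Cc$ have bidegree $(n,0)$. Since $\Delta''\ge l/\hbar$ on $(n,l)$-forms, the equation $\Delta''\eta=\db f$ has a smooth solution $\eta\in L^2$. The form $\db\eta\in L^2$ is annihilated by $\Delta''$, so it vanishes. It follows that $\Pi f=f-\db^*\eta$.

By (\ref{BKN}), $(\Delta+1/\hbar)\eta=2\db f$ has compact support. Apply (\ref{IMS}) to $\eta$ with $\chi=\chi_Re^{\delta\min(r,N)}$, and let first $R$ and then $N$ go to infinity. Because $\delta^2<1/\hbar$, we find that $e^{\delta r}\eta$ and $e^{\delta r}D^*\eta$ are in $L^2$, and therefore so is $e^{\delta r}\Pi f$. Next apply (\ref{IMS}) with the same $\chi$ to the harmonic form $\Pi f$. Since $\Delta-\nabla^*\nabla$ is bounded by the Weitzenb\"ock formula, we obtain $e^{\delta r}\nabla\Pi f\in L^2$.

By (\ref{hyp}), $P_0$ and $G$ thus map the $\Pi$-invariant space
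\[
\Dom=\Cc+\Pi\Cc
\]
into $L^2$, and the cutoffs $\chi_R$ justify integration by parts on it. In particular $G+\sigma$ is accretive on $\Dom$. Its closure from $\Cc$ is already maximal accretive, so the two closures coincide.

\medskip\noindent\emph{The surviving Hamiltonian.}
For $\alpha,\alpha'\in\Pi\Dom$, (\ref{gap}) gives $\langle\alpha',(D\iota_X+\iota_XD)\alpha\rangle=0$. Hence
\begin{equation}\label{diag}
\Pi P\Pi=\frac i\hbar\,T,\qquad T=\Pi H\Pi .
\end{equation}
The classical generator has dropped out, and $T$ is the Berezin--Toeplitz operator of $H$. For scalar sections the analogous formula contains an extra Laplacian of $H$ \cite{Tu}. Here the ghosts cancel it.

\medskip\noindent\emph{The leakage out of $\Hq$.}
This is the step that makes the result uniform, for $P$ is of size $1/\hbar$ but its off-diagonal part is not. On compact manifolds, bounds of this kind with unspecified constants are known from the Toeplitz calculus \cite{Ch14}. We get an explicit one from an $L^2$ argument of the type used by Berndtsson \cite{Be}.

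For $\alpha\in\Pi\Dom$ put $u=P_0\alpha$ and $v=\hat S\alpha$. They have bidegrees $(n,0)$ and $(n-1,1)$. By (\ref{P}), $D(u+v)=PD\alpha=0$, and the $(n,1)$ part of this equation reads
\[
\db u=-\partial v .
\]
Take $\eta=\db h$, with $h\in\Cc$ of bidegree $(n,0)$. Then $\partial\eta=\db\eta=0$, and (\ref{BKN}) gives $\|\db^*\eta\|^2=\|\partial^*\eta\|^2+\|\eta\|^2/\hbar$. Therefore
\[
|\langle\db^*\eta,u\rangle|=|\langle\partial^*\eta,v\rangle|\le\|\db^*\eta\|\,\|v\| .
\]
The forms $\db^*\eta=\Delta''h$ are dense among the $(n,0)$-forms orthogonal to $\Hq$. So $\|(1-\Pi)u\|\le\|v\|\le\sigma\|\alpha\|$. Now $P\alpha=u+v$, the formal adjoint of $P$ sends $\alpha$ to $-u+v$, and different bidegrees are orthogonal. We conclude that
\begin{equation}\label{off}
\|(1-\Pi)P\Pi\|\le\beta,\qquad\|\Pi P(1-\Pi)\|\le\beta,\qquad\beta=\sqrt2\,\sigma .
\end{equation}

\medskip\noindent\emph{The limit.}
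What remains is a strong-damping estimate, similar to those for open quantum systems \cite{Bu}. Assume $2\sigma\ep\le1$, and put $\gamma=1/\ep-\sigma\ge1/2\ep$. Let $G_d$ be $G$ with the two bounded blocks (\ref{off}) removed. For large $z$ the space $(G_d+z)\Dom$ is still dense, and the same holds for each diagonal block separately.

The first block is $iT/\hbar$. Using both $H$ and $-H$, we see that $T$ is essentially self-adjoint on $\Pi\Dom$. The second block has real part at least $\gamma$, by (\ref{split}) and (\ref{gap}), so it defines a semigroup with $\|W(t)\|\le e^{-\gamma t}$.

Expand $U_\ep(t)$ in the Dyson series around $G_d$. Term by term, the norms of its four blocks are bounded by the entries of the corresponding series for $e^{tY}$, where
\[
Y=\begin{pmatrix}0&\beta\\ \beta&-\gamma\end{pmatrix}.
\]
The term $e^{-itT/\hbar}\Pi$ corresponds to $e_0=\operatorname{diag}(1,0)$. Hence
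\[
\|U_\ep(t)-e^{-itT/\hbar}\Pi\|\le\|e^{tY}-e_0\| .
\]
The eigenvalues of $Y$ are $\mu$ and $-\gamma-\mu$, where $\mu(\mu+\gamma)=\beta^2$ and $0\le\mu\le\beta^2/\gamma$. Let $e_+,e_-$ be the corresponding orthogonal projections. The range of $e_+$ is spanned by $(\gamma+\mu,\beta)$, so $\|e_+-e_0\|\le\beta/\gamma$. From
\[
e^{tY}-e_0=e^{-(\gamma+\mu)t}e_-+(e_+-e_0)+(e^{\mu t}-1)e_+
\]
we get $\|e^{tY}-e_0\|\le e^{-\gamma t}+\beta/\gamma+e^{\beta^2t/\gamma}-1$. Finally $\beta/\gamma\le3\sigma\ep$ and $\beta^2/\gamma\le4\sigma^2\ep$.

\medskip\noindent\emph{The order cannot be improved.}
Put $B=(1-\Pi)P\Pi$. For $\alpha\in\Hq$ and $t>0$, Duhamel's formula gives
\[
\frac1\ep(1-\Pi)U_\ep(t)\alpha=-\int_0^{t/\ep}W(\ep\tau)\,B\,U_\ep(t-\ep\tau)\alpha\,d\tau .
\]
As $\ep\to0$, $\ep G_d$ tends to $A$ on the core $(1-\Pi)\Dom$. By the Trotter--Kato theorem \cite{Pa}, $W(\ep\tau)\to e^{-\tau A}$ strongly. Since $\|W(\ep\tau)\|\le e^{-\tau/2}$, the right-hand side converges to $-A^{-1}Be^{-itT/\hbar}\alpha$. If $\sigma>0$ and $\Hq\ne0$, this is nonzero for some $\alpha$. Indeed $\|B\alpha\|\ge\|\hat S\alpha\|$, and a nonzero holomorphic form cannot vanish on the open set where $S\ne0$.

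We have proved the following.

\begin{theorem}\label{main}
Let $\M$ be a connected, complete, prequantized K\"ahler manifold of bounded curvature, and assume (\ref{hyp}). Then $T=\Pi H\Pi$ is essentially self-adjoint on $\Pi\Cc$. For all $t\ge0$ and $2\sigma\ep\le1$,
\begin{equation}\label{bound}
\bigl\|U_\ep(t)-e^{-itT/\hbar}\Pi\bigr\|\le e^{-t/2\ep}+3\sigma\ep+\bigl(e^{4\sigma^2\ep t}-1\bigr).
\end{equation}
If $\sigma>0$ and $\Hq\neq0$, then at fixed $\hbar$ and $t>0$ the left-hand side is at least a positive constant times $\ep$ for small $\ep$. In the opposite limit $\ep\to\infty$, $U_\ep(t)$ converges strongly to $e^{-tP}$.
\end{theorem}

The majorants $e^{tY}$ form a semigroup. So (\ref{bound}) holds unchanged for time-ordered products in which $H$ is piecewise constant in time, with $\sigma$ the largest of its values. In flat space a source linear in $\varphi$ does not change $\sigma$. The generating functionals of piecewise constant sources therefore converge as well, uniformly in the source.

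\section{SCHR\"ODINGER POLARIZATION AND WIENER REGULARIZATION}

We now return to the setting of \cite{AG}. Take $\M=\mathbb R^{2n}$ and $H=p^2/2m+V(q)$, with $V$ smooth and its Hessian bounded in norm by $v_2$. The Schr\"odinger polarization is reached by squeezing the metric:
\[
g=k\,dq^2+k^{-1}dp^2,\qquad k\to\infty .
\]
If $v_{(i)}$ are the eigenvalues of the Hessian of $V$, then $\sigma_i=\frac12|k/m-v_{(i)}/k|$. Thus $\sigma\le\frac n2(k/m+v_2/k)$.

The Bargmann transform $\mathcal B_k$ maps $L^2(\mathbb R^n)$ isometrically onto $\Hq$. It turns $T$ into the anti-Wick operator of $H$ \cite{Fo}, for coherent states with variance $\hbar/2k$ in each $q$ and $\hbar k/2$ in each $p$:
\[
\mathcal B_k^*T\mathcal B_k=-\frac{\hbar^2}{2m}\partial_q^2+V_k(q)+\frac{n\hbar k}{4m}.
\]
Here $V_k$ is the convolution of $V$ with a Gaussian of variance $\hbar/2k$. The right-hand side defines a self-adjoint operator, because $V_k$ grows at most quadratically \cite{RS}. It agrees with the left-hand side on a core of the latter, so the two are equal.

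By Taylor's formula $|V_k-V|\le n\hbar v_2/4k$. Replacing $V_k$ by $V$ thus changes the propagator by at most $nv_2t/4k$, and $\hbar$ has cancelled once more. The remaining errors in (\ref{bound}) are $e^{-t/2\ep}$ and terms of order $k\ep$ and $k^2\ep$. Balancing them against $1/k$ gives our second result.

\begin{theorem}
Let $\hat H=-\frac{\hbar^2}{2m}\partial_q^2+V$ with $V$ as above, and choose $k=k_0\ep^{-1/3}$ with $k_0>0$. For fixed $t>0$ and $\ep\to0$,
\begin{equation}\label{schr}
\sup_{\hbar>0}\,\bigl\|e^{inkt/4m}\,U_\ep(t)-\mathcal B_k\,e^{-it\hat H/\hbar}\,\mathcal B_k^*\bigr\|=O(\ep^{1/3}).
\end{equation}
\end{theorem}

The phase only resets the zero of energy. Equation (\ref{schr}) gives the quantization rule of \cite{AG} the form of a convergent limit, ending on the Schr\"odinger operator with no ordering correction.

It remains to compare with the regularization of \cite{DK}. In flat space its generator, after the zero-point subtraction, is $A/\ep+iH/\hbar$ on $(n,0)$-forms. It lacks the Lie derivative that $\LT$ contributes to (\ref{G}). To see the effect, take $n=k=1$ and $H=Fq$ with $F\neq0$ constant. With $b=\sqrt{\hbar/2}\,(\lambda_p+i\lambda_q)$ we have
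\[
[b,b^*]=1,\qquad A=2b^*b,\qquad q=Q+\sqrt{\hbar/2}\,(b+b^*),
\]
where $Q$ commutes with $b$ and $b^*$. The vacuum amplitude of a linearly forced oscillator then gives
\begin{equation}
\Pi\,e^{-t(A/\ep+iH/\hbar)}\,\Pi=\exp\Bigl[-\frac{F^2\ep}{4\hbar}\Bigl(t-\frac\ep2\bigl(1-e^{-2t/\ep}\bigr)\Bigr)\Bigr]\,e^{-itT/\hbar}\Pi .
\end{equation}
At any fixed $\ep$ and $t>0$ the prefactor vanishes as $\hbar\to0$, so the whole amplitude is lost. That scheme needs $\ep\ll\hbar/F^2t$. For the same Hamiltonian $\sigma=0$, and the error of $U_\ep(t)$ is at most $e^{-t/2\ep}$ for all $F$ and $\hbar$.

\section{CONCLUSIONS}

Freezing $\theta,\bar\theta$ does quantize a classical system, provided that the superfield resists varying along them. The width of supertime then acquires a physical meaning: $\ep=w\hbar/\kappa$ is the time in which a state relaxes into the quantum Hilbert space. By (\ref{bound}), QM is accurate for $\ep\ll t\ll1/\sigma^2\ep$. So $\ep$ has to be short compared with a classical time, but not compared with the quantum time $\hbar/H$.

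The proof also shows why the classical weight disappears while the quantum one stays. The Lie derivative is an anticommutator with the charge $D$ associated with $\theta$. The surviving states are those annihilated by $D$ and $D^*$, and between them such an anticommutator vanishes. States, scalar product and Hamiltonian all come out of one limit.

Two restrictions remain. We used the K\"ahler identities throughout, so general symplectic manifolds are not covered. We also assumed that $H$ is smooth with $\sigma<\infty$, which excludes quartic and Coulomb potentials in flat space. We have not proved convergence in those cases.

\end{document}
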